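# Local–global principles for fibrations with abelian fibres over rational and quadratic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f:X\to\mathbf P^1_{\mathbf Q}$ be a fibration into rationally connected varieties whose degenerate fibres are split by abelian extensions. When these extensions are not cyclic, the Brauer–Manin obstruction in the smooth fibres depends on Frobenius elements in non-abelian extensions, which Schinzel's hypothesis does not prescribe. Assuming that hypothesis, we show that the obstruction can nevertheless be made to vanish. Any number of non-cyclic fibres over points of degree one or two is allowed, provided that the Brauer classes responsible for the difficulty are already detected over rational points. We deduce that the Brauer–Manin obstruction controls weak approximation on $N_{K/\mathbf Q}(\mathbf x)=P(t_1,\dots,t_n)$, for every abelian field $K$ and every product $P$ of linear and quadratic polynomials having a non-singular rational zero.

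## 1. Introduction

### 1.1. History and results

Let $k$ be a number field. We write $\Gamma_F$ for the absolute Galois group of a field $F$, and $k_m$ for the residue field of a closed point $m\in\mathbf P^1_k$. A *fibration* is a dominant morphism $f:X\to\mathbf P^1_k$, where $X$ is smooth, projective and geometrically integral, whose generic fibre $X_\eta\to\eta$ is geometrically rationally connected. For background on the Brauer–Manin obstruction in this setting, see [HW].

The basic question is whether $X(k)$ is dense in $X(\mathbf A_k)^{\mathrm{Br}(X)}$ as soon as the smooth fibres have the corresponding property. Under Schinzel's hypothesis, the answer is positive if the degenerate fibres are split by abelian extensions and the smooth ones satisfy the Hasse principle and weak approximation [CTSD], [CTSkSD].

Wei [We] and Smeets [Sm] allowed an obstruction in the fibres, for families of torsors under a torus, at the cost of a hypothesis on $\mathrm{Br}(X_\eta)$. Harpaz, Wei and Wittenberg [HWW] need no such hypothesis when the splitting extensions are cyclic, or almost abelian but not abelian. They leave open the case of abelian extensions that are not cyclic.

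Unconditionally, the answer is positive when the non-split locus has degree at most $2$ [HWW] (for norm equations, see the earlier [BHB], [DSW]). It is also positive when $k=\mathbf Q$ and this locus consists of rational points [BM], [Ma], [HW]. For conic bundles over $\mathbf Q$, Achenjang and Woo [AW] allow one imaginary quadratic point in addition.

We address the abelian, non-cyclic case.

**Definition 1.1.** An *abelian fibration* is a fibration together with the choice, for each closed point $m$, of a component $Y_m$ of $X_m$ of multiplicity $1$ such that the algebraic closure $L_m$ of $k_m$ in $k(Y_m)$ is abelian over $k_m$. A class $\alpha\in\mathrm{Br}(X_\eta)$ is

- *vertical at $m$* if its residue along $Y_m$ comes from $H^1(k_m,\mathbf Q/\mathbf Z)$;
- *central at $m$* if this residue comes from $H^1(L_m,\mathbf Q/\mathbf Z)^{\mathrm{Gal}(L_m/k_m)}$.

Both properties depend only on $\alpha$ modulo $\mathrm{Br}(\eta)$. They are equivalent when $L_m/k_m$ is cyclic, because $H^2(G,\mathbf Q/\mathbf Z)=0$ for a cyclic group $G$.

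Here is our main result.

**Theorem 1.2.** *Let $k=\mathbf Q$, and let $f:X\to\mathbf P^1_k$ be an abelian fibration such that $X_t(k)$ is dense in $X_t(\mathbf A_k)^{\mathrm{Br}(X_t)}$ for all $t$ in a Hilbert subset of $\mathbf P^1(k)$. Suppose that every $\alpha\in\mathrm{Br}(X_\eta)$ which is central at all closed points satisfies:*

1. *$\alpha$ is vertical at all points of degree $\geq3$;*
2. *if $\alpha$ is vertical at all rational points, then it is vertical at all points of degree $2$.*

*Assume Schinzel's hypothesis. Then $X(k)$ is dense in $X(\mathbf A_k)^{\mathrm{Br}(X)}$.*

**Remark 1.3.** We write the proof over an arbitrary number field. The assumption $k=\mathbf Q$ is used only through statement (L) of §2, which is the linear case of [HW, Conjecture 9.1].

Over $\mathbf Q$, the theorem contains [Sm, Théorème 1.2] (see §4) and the cyclic case of the theorem of [HWW]. Both conditions are automatic in the following situation.

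**Corollary 1.4.** *Let $f:X\to\mathbf P^1_{\mathbf Q}$ be an abelian fibration whose smooth fibres are as in Theorem 1.2. Suppose that $L_m/k_m$ is cyclic whenever $m$ is not rational. Assume Schinzel's hypothesis. Then $X(\mathbf Q)$ is dense in $X(\mathbf A_{\mathbf Q})^{\mathrm{Br}(X)}$.*

The main application concerns the equations
$$N_{K/\mathbf Q}(\mathbf x)\prod_{i=1}^{s}N_{K_i/\mathbf Q}(\mathbf x_i)=P\neq0,\tag{1.1}$$
where $K/\mathbf Q$ is **abelian**, $s\geq0$, and the $K_i$ are arbitrary number fields. For cyclic $K$ and $P\in\mathbf Q[t]$, they are treated in [Sm].

**Corollary 1.5.** *Let $P\in\mathbf Q[t]$ be non-constant. Suppose that:*

1. *for every irreducible factor of $P$ of degree $\geq3$, with root $a$, either $K(a)/\mathbf Q(a)$ is cyclic or $[K:\mathbf Q]$ divides the multiplicity of the factor;*
2. *the integers $[K:\mathbf Q]$, $\deg P$ and the multiplicities of the rational roots of $P$ have greatest common divisor $1$.*

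*Assume Schinzel's hypothesis. Then $X(\mathbf Q)$ is dense in $X(\mathbf A_{\mathbf Q})^{\mathrm{Br}(X)}$ for every smooth projective model $X$ of (1.1).*

**Corollary 1.6.** *Under Schinzel's hypothesis, the same conclusion holds if $P\in\mathbf Q[t_1,\dots,t_n]$ is a product of any number of polynomials of degree at most $2$, and there is a point $o\in\mathbf Q^n$ with $P(o)=0$ and $dP(o)\neq0$.*

These results fall short of settling the abelian case. We do not know how to remove either condition of Theorem 1.2, and the use of Schinzel's hypothesis is essential to the proof.

### 1.2. The method and its sources

As in the classical method, Schinzel's hypothesis provides everywhere locally soluble fibres. Their Brauer–Manin obstruction is a sum of Frobenius elements, one for each degenerate fibre. We do not try to determine these elements. Instead we consider many fibres $X_{g(t)}$ at once, with $g$ in a finite set $\Phi\subset\mathrm{PGL}_2(k)$.

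We build $\Phi$ from reflections, so that the quadratic points contribute few independent unknowns. The contribution of the rational points can be prescribed as a function of $g$, up to a constant, by combining Matthiesen's theorem with Gallai's theorem. A counting argument then shows that one of the fibres is unobstructed.

The reduction in §3.1 follows Harari [Ha94], [Ha97] and [HWW]. Applying van der Waerden-type theorems to multiplicative characters is an old idea of Brauer [Br]. Building configurations from soluble groups of isometries is familiar from Euclidean Ramsey theory [Kr]. Pigeonhole arguments that bypass non-abelian symbols occur, in a different form, in Shafarevich's work on soluble Galois groups and in [De].

## 2. Generalities on abelian fibrations

Let $f$ be an abelian fibration over $k$. The group $\mathrm{Br}(X_\eta)/\mathrm{Br}(\eta)$ is finite. Choose a dense open set $U\subset\mathbf P^1_k$ over which $f$ is smooth, and a finite subgroup $B\subset\mathrm{Br}(X_U)$ mapping onto this quotient. After a change of coordinate, $\infty\in U$.

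Put $M=\mathbf P^1_k\setminus U$, and let $M_i$ be its set of points of degree $i$. For $m\in M$, let $a_m\in k_m$ be the coordinate of $m$, and set $\ell_m(\lambda,\mu)=\lambda-a_m\mu$.

Let $A=\mathrm{Hom}(B,\mathbf Q/\mathbf Z)$. Local invariants define maps $\mathrm{ev}:X_U(k_v)\to A$. Residues along $Y_m$ define a homomorphism $\Gamma_{k(Y_m)}\to A$. If $A_m$ denotes the image of the geometric Galois group, we obtain a homomorphism
$$\rho_m:\Gamma_{L_m}\to A/A_m .$$

Let $A_0\subset A$ be the smallest subgroup which contains every $A_m$ and for which each map $\Gamma_{L_m}\to A/A_0$ is invariant under conjugation by $\Gamma_{k_m}$. The kernel of this map cuts out a Galois extension $F_m/k_m$. The subgroup $\mathrm{Gal}(F_m/L_m)$ is central in $\mathrm{Gal}(F_m/k_m)$ and embeds in $A/A_0$. Let $E_m\supset L_m$ be the maximal abelian subextension of $F_m/k_m$, and put
$$C_m=\mathrm{Gal}(F_m/E_m)\subset A/A_0,\qquad C=\sum_{m\in M_1}C_m .$$

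**Lemma 2.1.** *Under conditions (1) and (2) of Theorem 1.2, we have $C_m=0$ if $\deg m\geq3$, and $C_m\subset C$ for all $m\in M$.*

*Proof.* At points of $U$, the classes of $B$ have trivial residue. The characters of $A/A_0$ are therefore exactly the classes $\alpha\in B$ that are central at all closed points.

Such a class is vertical at $m\in M$ if and only if it kills $C_m$. Indeed, $C_m$ is the commutator subgroup of $\mathrm{Gal}(F_m/k_m)$, and every character of $\mathrm{Gal}(E_m/L_m)$ extends to $\mathrm{Gal}(E_m/k_m)$. The lemma follows by duality. $\square$

For distinct points $t=[y]$ and $a=[y']$ of the projective line over a field with a discrete valuation $w$, set
$$(t\cdot a)_w=w(\det(y,y'))-w(y)-w(y'),$$
where the valuation of a vector is the minimum of the valuations of its entries. This non-negative integer is locally constant in $t$ and invariant under $\mathrm{GL}_2(\mathcal O_w)$. For a place $w$ of $k_m$, we say that $t$ *meets $m$ at $w$* if $(t\cdot a_m)_w>0$. For a set $S$ of places of $k$, the notation $w\notin S$ means that $w$ does not lie above $S$.

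**Lemma 2.2.** *For all but finitely many places $v$, the following holds for every $t\in U(k_v)$.*

1. *If $t$ meets no point of $M$ above $v$, then $X_t(k_v)\neq\emptyset$ and $\mathrm{ev}$ vanishes on it.*
2. *Otherwise $t$ meets a single $m$, at a single place $w\mid v$, and $w$ has degree $1$ over $v$. Suppose that $w$ splits completely in $L_m$, and let $w'$ be a place of $L_m$ above $w$. Then, for every lift $a\in A$ of $\rho_m(\mathrm{Frob}_{w'})$, there is $x\in X_t(k_v)$ with $\mathrm{ev}(x)=(t\cdot a_m)_w\,a$.*

*Proof.* Spread out $f$ and $B$ so that the closure of $M$ is étale. Assertion (1) follows from the Lang–Weil estimates, Hensel's lemma and $\mathrm{Br}(\mathcal O_v)=0$.

For (2), choose a dense open subset of $Y_m$ along which $f$ is smooth and on which the residues of $B$ are unramified. By the geometric Chebotarev theorem [Ek, Lemma 1.2], its reduction at $w'$ has a rational point with Frobenius element $a$. Hensel's lemma lifts this point to $x\in X_t(k_v)$. The value of $\mathrm{ev}(x)$ is given by [Ha94, Corollaire 2.4.3], the sign of the residue map being normalised accordingly. $\square$

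Fix a finite set $S_0$ of places containing the archimedean ones and the exceptions in Lemma 2.2. We take it large enough that $\mathcal O_{k,S_0}$ is principal and that, outside $S_0$:

- the $a_m$ are integral;
- the fields $F_m$ and the fields cut out by the $\rho_m$ are unramified over $k$;
- the residue fields have at least $\deg M$ elements.

We write
$$\mathrm{rec}_{m,v}:(k_m\otimes k_v)^*\to\mathrm{Gal}(E_m/k_m)$$
for the sum of the local reciprocity maps at the places above $v$.

We shall use three results from the literature.

**(H₁)** *Let $P_i\in k[T]$ be finitely many irreducible polynomials. Let $\Sigma$ be a finite set of places which contains the archimedean ones and those of residue characteristic at most $[k:\mathbf Q]\sum\deg P_i$, and outside which the $P_i$ are integral with unit leading coefficients. Then there is $T_0\in\mathcal O_{k,\Sigma}$, arbitrarily small at the finite places of $\Sigma$, arbitrarily large at the archimedean places and positive at the real ones, such that each $P_i(T_0)$ is a unit outside $\Sigma$ except at no more than one place, where it is a uniformiser.*

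This follows from Schinzel's hypothesis [CTSD, Proposition 4.1]. Positivity is supplied by the proof, in which $T_0$ runs through an arithmetic progression with positive rational step.

**(L)** *Let $e_\nu\in k$ be finitely many distinct elements, let $b_\nu\in k^*$, and let $N_\nu/k$ be finite Galois extensions. Let $\Sigma$ be a finite set of places, containing the archimedean ones, outside which the $b_\nu$ are units and the $N_\nu$ are unramified. For $v\in\Sigma$, let $t_v\in k_v$ be such that each $(t_v-e_\nu)/b_\nu$ is a norm from $(N_\nu\otimes k_v)^*$. Then there is $t_0\in k$, arbitrarily close to the $t_v$, such that every $v\notin\Sigma$ with $v(t_0-e_\nu)>0$ splits completely in $N_\nu$.*

For $k=\mathbf Q$ this is a theorem of Matthiesen [Ma]; see [HW, Theorem 9.14].

**Gallai's theorem** [GRS, Chapter 2]. *Given a finite set $\mathcal N$ and a finite set of colours, there is an integer $H$ with the following property. For every colouring of the box $\{0,\dots,H\}^{\mathcal N}$, there are a point $b$ of the box and an integer $1\leq d\leq H$ such that the points $b+d\mathbf e_\nu$, for $\nu\in\mathcal N$, lie in the box and have the same colour.* Here $(\mathbf e_\nu)$ is the standard basis.

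## 3. Proof of the main result

### 3.1. Reduction to a problem on the line

Let $(x_v)\in X(\mathbf A_k)^{\mathrm{Br}(X)}$. Enlarge $S_0$ so that it contains the places at which we wish to approximate $(x_v)$. We construct three disjoint finite sets of places. For each of their elements we choose a point $t_v\in k_v$ and an open neighbourhood $\Omega_v\subset U(k_v)$ of $t_v$.

*The set $S_1$.* Consider the finite subgroup of $\mathrm{Br}(f^{-1}(U\setminus\{\infty\}))$ generated by $B$ and by the classes $\mathrm{Cores}_{k_m/k}(t-a_m,\chi)$, where $\chi$ runs through the characters of $\mathrm{Gal}(E_m/k_m)$. Apply Harari's formal lemma [Ha94, Corollaire 2.6.1] to this subgroup. We obtain $S_1\supset S_0$ and points $x_v'$ for $v\in S_1$, arbitrarily close to $x_v$ for $v\in S_0$, such that, with $t_v=f(x'_v)$,
$$\sum_{v\in S_1}\mathrm{ev}(x_v')=0,\qquad\sum_{v\in S_1}\mathrm{rec}_{m,v}(t_v-a_m)=0\quad(m\in M).$$
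By the implicit function theorem, we can choose $\Omega_v$ so that every fibre above it has a $k_v$-point close to $x'_v$ with the same value of $\mathrm{ev}$.

*The set $S_2$.* Let $N$ be a common multiple of $|A|$ and of the $[E_m:k_m]$. For $m\in M$ and $\tau\in\Gamma_{L_m}$, let $D_{m,\tau}\subset A$ be the preimage of
$$\{\rho_m(\sigma\tau\sigma^{-1}):\sigma\in\Gamma_{k_m}\}.$$
This set depends only on the image of $\tau$ in a finite quotient of $\Gamma_{L_m}$. For each $m$ and each such image, choose $N$ new places $v$, each lying below a place $w'$ of $L_m$ of degree $1$ with Frobenius element $\tau$. Let $w$ be the place of $k_m$ below $w'$. Put $\Omega_v=\{t:(t\cdot a_m)_w=1\}$ and pick $t_v\in\Omega_v$.

By Lemma 2.2, we have $\mathrm{ev}(X_t(k_v))\supset D_{m,\tau}$ for $t\in\Omega_v$. The $N$-fold sumset of $D_{m,\tau}$ is the subgroup generated by the differences of its elements, and these subgroups together generate $A_0$. Hence
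$$\sum_{v\in S_2}\mathrm{ev}(X_t(k_v))\supset A_0\quad\text{whenever } t\in\Omega_v\text{ for all }v\in S_2.\tag{3.1}$$
Moreover $\sum_{v\in S_2}\mathrm{rec}_{m,v}(t_v-a_m)=0$ for every $m$, by the choice of $N$.

*The set $S_3$.* By Harari's specialisation theorem ([Ha97]; see [HW, Proposition 4.1]), there is a Hilbert subset $\mathcal H\subset U(k)$ such that, for $t\in\mathcal H$, the group $B$ maps onto $\mathrm{Br}(X_t)/\mathrm{Br}(k)$ and $X_t(k)$ is dense in $X_t(\mathbf A_k)^{\mathrm{Br}(X_t)}$. We may suppose that $\mathcal H$ is defined by a Galois cover. Fix $t^*\in\mathcal H\setminus\{\infty\}$.

By [Sm, Proposition 6.1], there is a finite set $S_3$, which can be taken disjoint from any given finite set, such that every rational point close enough to $t^*$ at $S_3$ lies in $\mathcal H$. We arrange that the $t^*-a_m$ are units above $S_3$. For $v\in S_3$, take $t_v=t^*$ and $\Omega_v$ sufficiently small.

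Put $S=S_1\cup S_2\cup S_3$. Then
$$\sum_{v\in S}\mathrm{rec}_{m,v}(t_v-a_m)=0\qquad(m\in M).\tag{3.2}$$

Call $t\in U(k)$ *admissible* if $t\in\Omega_v$ for all $v\in S$ and if, for every $m\in M$, each place $w\notin S$ at which $t$ meets $m$ splits completely in $E_m$.

For a place $w\notin S$ of $k_m$, let $\varphi_m(w)\in C_m$ be its Frobenius element in $F_m/k_m$ if $w$ splits completely in $E_m$, and $0$ otherwise. Define
$$c(t)=\sum_{m\in M}\ \sum_{w\notin S}(t\cdot a_m)_w\,\varphi_m(w).$$
By Lemma 2.1, this is an element of $C$.

**Proposition 3.1.** *There is an admissible point $t$ with $c(t)=0$.*

This implies Theorem 1.2, as follows. For such a $t$, choose points of $X_t(k_v)$ close to $x_v'$ for $v\in S_1$, and apply Lemma 2.2 at the places outside $S_1\cup S_2$. The sum of the resulting values of $\mathrm{ev}$ maps to $c(t)=0$ in $A/A_0$. By (3.1), we can choose the points at $S_2$ so that the total sum vanishes.

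Since $t\in\mathcal H$, this adelic point of $X_t$ is orthogonal to $\mathrm{Br}(X_t)$, and it can be approximated by a rational point.

### 3.2. Admissible points

The next lemma is our only use of Schinzel's hypothesis.

**Lemma 3.2.** *Let $G\subset\mathrm{GL}_2(k)$ and $\Sigma\supset S$ be finite sets. For $v\in\Sigma$, let $y_v\in k_v^2$ be such that all the $\ell_m(gy_v)$, for $m\in M$ and $g\in G$, are invertible. Suppose that:*

1. *for $v\notin\Sigma$, we have $G\subset\mathrm{GL}_2(\mathcal O_v)$, and the residue field of $v$ has at least $|G|\deg M$ elements;*
2. *$\sum_{v\in\Sigma}\mathrm{rec}_{m,v}(\ell_m(gy_v))=0$ for all $m$ and $g$.*

*Then there is $t\in\mathbf P^1(k)$, arbitrarily close to $[y_v]$ for $v\in\Sigma$ and outside any given finite set, such that for all $m$ and $g$, each place $w\notin\Sigma$ at which $gt$ meets $m$ splits completely in $E_m$.*

*Proof.* Condition (2) is open in the $y_v$. After perturbing them, approximation alone ensures that $t$ avoids the given finite set.

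Choose $y'\in\mathcal O_k^2$ whose direction is close to that of the ray $\mathbf R_{>0}\,y_v$ at each archimedean place. Let $\Sigma'\supset\Sigma$ be a finite set containing the places above which some $\ell_m(gy')$ is not a unit, and those of residue characteristic at most $[k:\mathbf Q]\,|G|\deg M$. For $v\in\Sigma'\setminus\Sigma$, condition (1) allows us to choose $y_v\in\mathcal O_v^2$ such that all the $\ell_m(gy_v)$ are units. By strong approximation, choose $y''\in\mathcal O_{k,\Sigma'}^2$, not proportional to $y'$, and close to $y_v$ at the finite places of $\Sigma'$.

The polynomials $N_{k_m/k}\,\ell_m(g(y''+Ty'))$ are irreducible. Apply (H₁) to them, and put $y=y''+T_0y'$. Then $t=[y]$ satisfies the approximation conditions, and (2) holds with $y$ in place of the $y_v$.

Outside $\Sigma$, each $\ell_m(gy)$ is a unit except at no more than one place $w$, where it is a uniformiser. By global reciprocity, $w$ splits completely in $E_m$. Since $gy$ is integral outside $\Sigma$, the point $gt$ meets $m$ at no other place outside $\Sigma$. $\square$

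**Lemma 3.3.** *Admissible points exist. Moreover, let $\Phi\subset\mathrm{PGL}_2(k)$ be finite. If there is one point $t$ such that $gt$ is admissible for all $g\in\Phi$, then there are infinitely many.*

*Proof.* For the first assertion, apply Lemma 3.2 with $G=\{1\}$, $\Sigma=S$ and $y_v=(t_v,1)$, using (3.2).

For the second, lift $\Phi$ to $G\subset\mathrm{GL}_2(k)$, and let every $y_v$ be one and the same vector of $k^2$ representing $t$. For large $\Sigma$, condition (1) holds, and condition (2) follows from global reciprocity. A close enough approximation preserves membership of the $\Omega_v$, as well as the intersection numbers at $\Sigma\setminus S$. $\square$

Proposition 3.1 is now clear if $C=0$. From here on we assume $C\neq0$, so that $M_1\neq\emptyset$.

### 3.3. Reflections

**Lemma 3.4.** *For every $n\geq0$, there are a finite set $\Phi\subset\mathrm{PGL}_2(k)$ with $|\Phi|\geq2^n$ and a point $t_1\in\mathbf P^1(k)$ such that:*

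- (a) *$gt_1$ is admissible for every $g\in\Phi$;*
- (b) *the points $g^{-1}(m)$, for $(m,g)\in M_1\times\Phi$, are pairwise distinct;*
- (c) *for each $m\in M_2$, there are at most $(3/4)^n|\Phi|$ distinct closed points among the $g^{-1}(m)$.*

*Proof.* For $n=0$, take $\Phi=\{1\}$. Suppose that $\Phi$ has been constructed for some $n$. Let $\mathcal R$ and $\mathcal Q$ be the sets of closed points $g^{-1}(m)$ of degree $1$ and $2$ respectively. Choose an affine coordinate $x$ which is finite at all these points.

For $\theta\in k\setminus\mathcal R$, consider the coordinate $u=1/(x-\theta)$. For $q\in\mathcal Q$, put $\tau_q=\mathrm{Tr}_{k_q/k}\,u(q)$. As rational functions of $\theta$, the $u(e)$ for $e\in\mathcal R$ and the $\tau_q$ for $q\in\mathcal Q$ have non-empty, pairwise disjoint sets of poles. They are therefore linearly independent. It follows that, for all but finitely many $\theta$, the numbers
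$$\pm u(e)+\sum_{q\in I}\tau_q\qquad(e\in\mathcal R,\ I\subset\mathcal Q)\tag{3.3}$$
are pairwise distinct. By Lemma 3.3, we can choose such a $\theta$ for which all the $g\theta$ are admissible.

Let $\Psi$ be the set of the $2^{|\mathcal Q|+1}$ transformations
$$\psi_{\pm,I}:u\longmapsto\pm u+\sum_{q\in I}\tau_q ,$$
and put $\Phi'=\{g\psi^{-1}:g\in\Phi,\ \psi\in\Psi\}$.

Every $\psi\in\Psi$ fixes $\theta$, which is the point $u=\infty$. So (a) holds for $\Phi'$ and $\theta$. The distinctness of the numbers (3.3) gives (b), and also $|\Phi'|=|\Phi||\Psi|$.

Finally, the reflection $u\mapsto\tau_q-u$ exchanges the two geometric points of $q$. Consequently
$$\psi_{-,I}(q)=\psi_{+,I\setminus\{q\}}(q)\qquad\text{whenever }q\in I.$$
Each $q\in\mathcal Q$ thus has at most $\frac34|\Psi|$ images under $\Psi$. This gives (c) for $n+1$. $\square$

For such a set $\Phi$, let $\mathcal F$ be the group of functions $\Phi\to C$ of the form
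$$g\longmapsto c_0+\sum_{m\in M_2}\vartheta_m(g^{-1}a_m),$$
where $c_0\in C$ and the $\vartheta_m:\mathbf P^1(k_m)\to C$ are arbitrary maps. Each closed point $g^{-1}(m)$ accounts for at most two values of $g^{-1}a_m$. Since also $(3/4)^n|\Phi|\geq1$, we obtain
$$|\mathcal F|\leq|C|^{(1+2|M_2|)(3/4)^n|\Phi|}.\tag{3.4}$$

### 3.4. Prescribing the contribution of the rational points

**Lemma 3.5.** *Let $\Phi$ and $t_1$ be as in Lemma 3.4, and let $p:\Phi\to C$ be any function. There is $t\in\mathbf P^1(k)$ such that all the $gt$ are admissible and the function*
$$g\longmapsto c(gt)-c(gt_1)-p(g)$$
*belongs to $\mathcal F$.*

*Proof.* Write $p=\sum_{m\in M_1}p_m$, with $p_m:\Phi\to C_m$. Lift $\Phi$ to $\mathrm{GL}_2(k)$ and $t_1$ to $y_1\in k^2$. Put $\mathcal N=M_1\times\Phi$. For $\nu=(m,g)\in\mathcal N$, put $\Lambda_\nu=\ell_m\circ g$ and $e_\nu=g^{-1}(m)$. The points $e_\nu$ are distinct, by Lemma 3.4(b). Choose an affine coordinate $x$ which is finite at $t_1$ and at the $e_\nu$.

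Let $H$ be given by Gallai's theorem for $\mathcal N$ and the set of colours $\prod_{m\in M_1}C_m$. Put $\mathcal I=\{0,\dots,H\}^{\mathcal N}\times\{1,\dots,H\}$. It matters that $H$ is fixed before the choices that follow.

*Step 1: local conditions.* Choose a finite set $\Sigma_1\supset S$ such that, for $v\notin\Sigma_1$:

- $\Phi\subset\mathrm{GL}_2(\mathcal O_v)$, and $x$ is a coordinate on $\mathbf P^1_{\mathcal O_v}$;
- $v(y_1)=0$ and the $x(e_\nu)$ are integral;
- the $\ell_m(gy_1)$ and the $x(t_1)-x(e_\nu)$ are units above $v$;
- distinct closed points among the $g^{-1}(m)$, for $m\in M$ and $g\in\Phi$, have disjoint reductions;
- the residue characteristic exceeds $|\mathcal I||\Phi|\deg M$, and in particular exceeds $H$.

By Chebotarev's theorem, choose distinct places $q_\nu\notin\Sigma_1$ such that, for $\nu=(m,g)$, the Frobenius element of $q_\nu$ in $F_m/k$ is $p_m(g)$. Put $\Sigma_2=\Sigma_1\cup\{q_\nu:\nu\in\mathcal N\}$.

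Set $y_v=y_1$ for $v\in\Sigma_1$. For $v=q_\nu$, choose $y_v$ with $v(y_v)=0$ and $v(\Lambda_\nu(y_v))=1$; then $\ell_m(gy_v)$ is a unit for $(m,g)\neq\nu$. By global reciprocity for $y_1$, and because $C_m$ acts trivially on $E_m$,
$$\sum_{v\in\Sigma_2}\mathrm{rec}_{m,v}(\ell_m(gy_v))=0\qquad(m\in M,\ g\in\Phi).\tag{3.5}$$

*Step 2: a solution for the rational points alone.* We claim that there is $t_0\in\mathbf P^1(k)$, arbitrarily close to $[y_v]$ for $v\in\Sigma_2$, such that for every $\nu=(m,g)$,
$$v\notin\Sigma_2\ \text{ and }\ (t_0\cdot e_\nu)_v>0\quad\Longrightarrow\quad v\text{ splits completely in }F_m.\tag{3.6}$$

Let $\iota_\nu$ be the idèle with components $x([y_v])-x(e_\nu)$ for $v\in\Sigma_2$, and $1$ elsewhere. For the same reasons as in (3.5), its Artin symbol in $E_m/k$ is trivial. Let $E'/k$ be the class field attached to the open subgroup
$$\mathcal U=\prod_{v\in\Sigma_2}N_{F_m/k}\big((F_m\otimes k_v)^*\big)\times\prod_{v\notin\Sigma_2}\mathcal O_v^*$$
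of the idèles. Since $E'\cap F_m\subset E_m$, Chebotarev's theorem gives a place $r_\nu\notin\Sigma_2$ which splits completely in $F_m$, and at which a uniformiser has the same Artin symbol in $E'/k$ as $\iota_\nu^{-1}$. We take the $r_\nu$ to be distinct.

The product of $\iota_\nu$ and this uniformiser lies in $b_\nu\mathcal U$ for some $b_\nu\in k^*$. Thus $b_\nu$ is a unit outside $\Sigma_2\cup\{r_\nu\}$, and $\iota_\nu/b_\nu$ is a local norm from $F_m$ at every place of $\Sigma_2$.

At each place $r_\nu$, choose an integral value of $x$ which is congruent to none of the $x(e_{\nu'})$. The norm conditions of (L) hold there. For the index $\nu$, this is because $r_\nu$ splits completely. For the other indices, it is because units are norms in unramified extensions. Now (L), applied with $N_\nu=F_m$ and the set $\Sigma_2\cup\{r_\nu:\nu\in\mathcal N\}$, proves the claim.

The points $gt_0$ need not be admissible, since nothing has been arranged at the points of $M$ of degree greater than $1$.

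*Step 3: restoring admissibility.* Choose a basis $(y_0,y_0')$ of $\mathcal O_{k,\Sigma_2}^2$ with $[y_0]=t_0$. For $b\in\mathbf Z^{\mathcal N}$, put
$$\beta(b)=\sum_{\nu\in\mathcal N}b(\nu)\,\frac{\Lambda_\nu(y_0')}{\Lambda_\nu(y_0)} ,$$
where $b(\nu)$ is the $\nu$-th coordinate of $b$. For $(b,d)\in\mathcal I$, define $h_{b,d}\in\mathrm{GL}_2(k)$ by
$$h_{b,d}(\xi y_0+\zeta y_0')=(\xi+\beta(b)\zeta)\,y_0+d\zeta\,y_0' .$$
All these maps fix $y_0$, and
$$\Lambda_\nu\big(h_{b,d}(\xi y_0+\zeta y'_0)\big)=\Lambda_\nu(y_0)\,\big(\xi+\beta(b+d\mathbf e_\nu)\zeta\big).\tag{3.7}$$

Let $\Sigma_3$ consist of $\Sigma_2$ and of the places at which some $\Lambda_\nu(y_0)$ is not a unit. We apply Lemma 3.2 to $\Sigma_3$ and $G=\{gh_{b,d}\}$, with the following local vectors. For $v\in\Sigma_2$, take a scalar multiple of $y_0$ which is close to $y_v$. For $v\in\Sigma_3\setminus\Sigma_2$, take $y_0$.

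Condition (1) holds by the choice of $\Sigma_1$ and $\Sigma_3$. To check (2), note that the local vectors are fixed by every $h_{b,d}$. The places of $\Sigma_2$ contribute $0$ in total, by (3.5). At a place $v\in\Sigma_3\setminus\Sigma_2$, the point $t_0$ meets exactly one $e_\nu$. So $\ell_m(gy_0)$ is a unit above $v$ unless $(m,g)=\nu$, and in that case $v$ splits completely in $F_m$ by (3.6). These places therefore contribute $0$ as well.

We obtain a vector $y=\xi y_0+\zeta y_0'\in k^2$ such that all the points $h_{b,d}[y]$ are as close as we like to $t_0$ at $\Sigma_3$. We may also assume that $\xi+\beta(b)\zeta\neq0$ throughout the box.

Every point $gh_{b,d}[y]$ is admissible. Indeed, the required conditions hold:

- at $\Sigma_1$, because $gt_1$ is admissible;
- at the $q_\nu$, by the choice of these places;
- at $\Sigma_3\setminus\Sigma_2$, by (3.6);
- elsewhere, by Lemma 3.2.

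*Step 4: a monochromatic choice.* For $m\in M_1$, define a homomorphism
$$\tilde\varphi_m:k^*\to C_m,\qquad z\mapsto\sum_{v\notin\Sigma_2}v(z)\,\varphi_m(v).$$
Give each $b\in\{0,\dots,H\}^{\mathcal N}$ the colour $\big(\tilde\varphi_m(\xi+\beta(b)\zeta)\big)_{m\in M_1}$. Gallai's theorem provides $(b,d)\in\mathcal I$ such that all the $b+d\mathbf e_\nu$ have the same colour. Put $z=h_{b,d}\,y$ and $t=[z]$.

We now compute $c(gt)$. The places above $\Sigma_1\setminus S$ contribute $c(gt_1)$. The places $q_\nu$ contribute $p(g)$. Outside $\Sigma_2$, there are three cases.

- If $\deg m\geq3$, the contribution of $m$ is $0$, by Lemma 2.1.
- If $m\in M_2$, it is $\sum_{w\notin\Sigma_2}(t\cdot g^{-1}a_m)_w\,\varphi_m(w)$. This lies in $C$ by Lemma 2.1, and it depends on $g$ only through $g^{-1}a_m$.
- If $m\in M_1$ and $\nu=(m,g)$, it is $\tilde\varphi_m(\Lambda_\nu(z))-\sum_{v\notin\Sigma_2}v(z)\varphi_m(v)$. We have $\tilde\varphi_m(\Lambda_\nu(y_0))=0$ by (3.6). By (3.7) and the choice of $(b,d)$, this contribution is therefore independent of $g$.

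This proves the lemma. $\square$

### 3.5. End of the proof

By (3.4), we can choose $n$ in Lemma 3.4 so large that
$$|\mathcal F|\,(|C|-1)^{|\Phi|}<|C|^{|\Phi|}.$$
For each $F\in\mathcal F$, there are exactly $(|C|-1)^{|\Phi|}$ functions $\pi:\Phi\to C$ such that $\pi+F$ vanishes nowhere. Hence there is a function $\pi$ such that, for every $F\in\mathcal F$, the sum $\pi+F$ vanishes somewhere.

Apply Lemma 3.5 with $p(g)=\pi(g)-c(gt_1)$. The function $g\mapsto c(gt)$ then belongs to $\pi+\mathcal F$. So $c(gt)=0$ for some $g\in\Phi$, and $gt$ is admissible. This proves Proposition 3.1, and with it Theorem 1.2. $\square$

## 4. Applications

Corollary 1.4 follows at once from the observation after Definition 1.1.

We next compare Theorem 1.2 with [Sm, Théorème 1.2]. In the setting of that theorem, choose the $Y_m$ over $\mathbf A^1$ inside the open set $X^\circ$, and choose $Y_\infty$ by [Sm, Proposition 2.2]. Then $L_m\subset k^{\mathrm{ab}}k_m$.

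Over $\mathbf A^1$, the classes of $\mathrm{Br}(X^\circ)$ have trivial residues. The residues of a class killed by $k^{\mathrm{ab}}$ are characters of $\mathrm{Gal}(k^{\mathrm{ab}}k_m/L_m)$, and these extend to $\Gamma_{k_m}$. The hypothesis of [Sm] thus forces every class to be vertical at every point of $\mathbf A^1$, which implies our two conditions.

In the proofs below we use that density in the Brauer–Manin set is a birational invariant of smooth projective rationally connected varieties.

*Proof of Corollary 1.5.* Write $k=\mathbf Q$, and let $\mathrm N(\mathbf x)$ denote the left-hand side of (1.1). We may assume that $t$ defines a fibration $f:X\to\mathbf P^1_k$. Its general fibres are compactifications of torsors under the torus $T:\mathrm N(\mathbf x)=1$. They have the required density property by Sansuc [Sa, Corollaires 8.7 and 8.13].

The torus $T_K$ is quasi-trivial, so $f$ has a section over $K$. This section lies in the smooth locus of $f$, and it singles out components $Y_m$ with $L_m\subset Kk_m$. Thus $f$ is an abelian fibration.

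Let $\mathcal Z\to\mathbf G_m$ be the family $\mathrm N(\mathbf x)=u$, compactified by means of a smooth equivariant compactification of $T$, and let $Z$ be its generic fibre. Pull-back along $u=P(t)$ maps $\mathrm{Br}(Z)$ onto $\mathrm{Br}(X_\eta)/\mathrm{Br}(\eta)$. This follows by applying the specialisation isomorphism of [Sm, Lemme 2.1] to both families, at rational points $t_0$ and $P(t_0)$. It therefore suffices to consider the pull-back $\alpha$ of a class $\gamma\in\mathrm{Br}(Z)$.

The fibres of $\mathcal Z$ are smooth, projective and geometrically rational. So the residues of $\gamma$ along them come from the residue fields of the closed points of $\mathbf G_m$. By Faddeev's exact sequence, we can subtract a class of $\mathrm{Br}(k(u))$ to make these residues vanish. Since $Z$ becomes rational over $K(u)$, the class $\gamma_K$ then comes from $\mathrm{Br}(\mathbf G_{m,K})$. In other words,
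$$\gamma_K=(u,\chi)+\gamma_0,\qquad\chi\in H^1(K,\mathbf Q/\mathbf Z),\quad\gamma_0\in\mathrm{Br}(K).$$

Let $J$ be the image of $H^1(k,\mathbf Q/\mathbf Z)$ in $H^1(K,\mathbf Q/\mathbf Z)$. The class $[K:k]\gamma=\mathrm{Cores}(\gamma_K)$ comes from $\mathrm{Br}(k(u))$, so $[K:k]\chi\in J$.

Let $n_m$ be the order of $P$ at $m$; in particular $n_\infty=-\deg P$. The residue of $\alpha$ along $Y_m$ becomes $n_m\chi$ over $K\cdot k(Y_m)$. This has two consequences.

- If $n_m\chi\in J$, then $\alpha$ is vertical at $m$. Indeed, up to a character of $\Gamma_k$, the residue is a character of $\mathrm{Gal}(Kk_m/L_m)$, and such a character extends to $\mathrm{Gal}(Kk_m/k_m)$.
- If $m$ is rational and $\alpha$ is vertical at $m$, then $n_m\chi\in J$, because $K$ is algebraically closed in $K\cdot k(Y_m)$.

At a point of degree $\geq3$, either $L_m/k_m$ is cyclic or $[K:k]$ divides $n_m$. This gives condition (1) of Theorem 1.2. If $\alpha$ is vertical at all rational points, the hypothesis on the greatest common divisor yields $\chi\in J$, and then $\alpha$ is vertical everywhere. This gives condition (2). $\square$

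*Proof of Corollary 1.6.* We use induction on $n$. The case $n=1$ is covered by Corollary 1.5.

Let $n\geq2$. After an affine change of variables, $o=0$ and $\partial P/\partial t_1(0)\neq0$. Choose a model $X$ on which $u=t_n/t_1$ defines a morphism to $\mathbf P^1$. Its generic fibre is a model of
$$\mathrm N(\mathbf x)=P(t_1,\dots,t_{n-1},ut_1)\neq0,$$
and is geometrically rational. The induction hypothesis applies to all but finitely many fibres over rational points.

The generic fibre has a point over $\mathbf Q(u)((\varpi))$. To see this, take $\mathbf x$ with $\mathrm N(\mathbf x)=\varpi^{[K:\mathbf Q]}$, set $t_2=\dots=t_{n-1}=0$, and solve for $t_1$ by Hensel's lemma. By the Lang–Nishimura lemma and properness, the generic fibre has a $\mathbf Q(u)$-point.

The fibration therefore has a section, and it is abelian with $L_m=k_m$ for all $m$. Corollary 1.4 completes the induction. $\square$

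**Example 4.1.** Let $K/\mathbf Q$ be abelian with non-cyclic group $G$, and let $d_1,\dots,d_r$ be distinct non-squares. Corollary 1.5 applies, for every $r$, to
$$N_{K/\mathbf Q}(\mathbf x)=t\,(t^2-d_1)\cdots(t^2-d_r).$$

Non-vertical central classes do occur here. Since $H^2(G,\mathbf Q/\mathbf Z)\neq0$ and $H^2(\mathbf Q,\mathbf Q/\mathbf Z)=0$, there is a $G$-invariant character $\chi$ of $\Gamma_K$ that does not extend to $\Gamma_{\mathbf Q}$. The class $\mathrm{Cores}_{K/\mathbf Q}(\mathbf x,\chi)$ lies in $\mathrm{Br}(X_\eta)$ by [HWW, §2.1]. Its residue along the divisor $t=0$ of the affine hypersurface is $\chi$, so it is central but not vertical there.

## References

[AW] N. Achenjang, K. Woo, *Prime values of linear forms and a quadratic form: one proof and two arithmetic applications*, arXiv:2611.16062.

[Br] A. Brauer, *Über Sequenzen von Potenzresten*, Sitzungsber. Preuss. Akad. Wiss. (1928).

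[BHB] T. D. Browning, D. R. Heath-Brown, *Quadratic polynomials represented by norm forms*, Geom. Funct. Anal. 22 (2012).

[BM] T. D. Browning, L. Matthiesen, *Norm forms for arbitrary number fields as products of linear polynomials*, Ann. Sci. Éc. Norm. Supér. 50 (2017).

[CTSD] J.-L. Colliot-Thélène, P. Swinnerton-Dyer, *Hasse principle and weak approximation for pencils of Severi–Brauer and similar varieties*, J. reine angew. Math. 453 (1994).

[CTSkSD] J.-L. Colliot-Thélène, A. N. Skorobogatov, P. Swinnerton-Dyer, *Rational points and zero-cycles on fibred varieties: Schinzel's hypothesis and Salberger's device*, J. reine angew. Math. 495 (1998).

[De] J. L. Demeio, *Solvable descent and the Grunwald problem for solvable groups*, arXiv:2604.18099.

[DSW] U. Derenthal, A. Smeets, D. Wei, *Universal torsors and values of quadratic polynomials represented by norms*, Math. Ann. 361 (2015).

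[Ek] T. Ekedahl, *An effective version of Hilbert's irreducibility theorem*, Séminaire de théorie des nombres, Paris 1988–1989, Birkhäuser, 1990.

[GRS] R. L. Graham, B. L. Rothschild, J. H. Spencer, *Ramsey theory*, 2nd ed., Wiley, 1990.

[Ha94] D. Harari, *Méthode des fibrations et obstruction de Manin*, Duke Math. J. 75 (1994).

[Ha97] D. Harari, *Flèches de spécialisations en cohomologie étale et applications arithmétiques*, Bull. Soc. Math. France 125 (1997).

[HW] Y. Harpaz, O. Wittenberg, *On the fibration method for zero-cycles and rational points*, Ann. of Math. 183 (2016).

[HWW] Y. Harpaz, D. Wei, O. Wittenberg, *Rational points on fibrations with few non-split fibres*, J. reine angew. Math. 791 (2022).

[Kr] I. Kříž, *Permutation groups in Euclidean Ramsey theory*, Proc. Amer. Math. Soc. 112 (1991).

[Ma] L. Matthiesen, *On the square-free representation function of a norm form and nilsequences*, J. Inst. Math. Jussieu 17 (2018).

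[Sa] J.-J. Sansuc, *Groupe de Brauer et arithmétique des groupes algébriques linéaires sur un corps de nombres*, J. reine angew. Math. 327 (1981).

[Sm] A. Smeets, *Principes locaux-globaux pour certaines fibrations en torseurs sous un tore*, Math. Proc. Cambridge Philos. Soc. 158 (2015).

[We] D. Wei, *On the equation $N_{K/k}(\Xi)=P(t)$*, Proc. London Math. Soc. 109 (2014).
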